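\documentclass[prb,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\vac}{\emptyset}

\begin{document}
\title{Rigorous bounds on the superfluid to Mott-insulator transition of hardcore bosons in a superlattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two-sided bounds on the location of the superfluid to Mott-insulator transition of half-filled hardcore bosons with hopping $t$ in a period-two potential of strength $A$. In two dimensions, the ground state is Bose condensed for $A/(2dt)\le 0.25$ and is a gapped insulator for $A/(2dt)\ge 0.72$. In three dimensions the thresholds are $0.635$ and $0.82$, where earlier proofs gave $0.32$ and about $0.96$. In high dimensions both thresholds equal $1-3/(4d)+O(d^{-2})$, which fixes the first correction to mean-field theory exactly. The proofs combine a correlation inequality, the equations of motion, and the infrared bound.
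\end{abstract}

\maketitle

\section{Introduction}

Bosonic atoms in an optical lattice can be driven from a superfluid (SF) into a Mott insulator (MI) by deepening the lattice.\cite{greiner,fisher} The position of this quantum phase transition is a standard benchmark for many-body methods. It is difficult to control analytically, because neither the hopping nor the potential energy is small there.

Aizenman {\it et al.}\cite{aizenman} proved that both phases occur for half-filled hardcore bosons in an alternating potential $\pm A$. In three dimensions they obtained condensation for $A/(2dt)<0.32$, where $t$ is the hopping amplitude, and a gap above approximately $0.96$. They noted that condensation can also be proved in two dimensions, but gave no threshold. As $d\to\infty$, their two bounds tend to $\sqrt3/2$ and $1$.

Hen and Rigol\cite{hen} estimated the critical point by quantum Monte Carlo (QMC) simulations, finding $0.495(4)$ in two dimensions (see also Ref.~\onlinecite{priya}) and $0.693(5)$ in three. Their analytical schemes were much less successful. Mean-field and spin-wave theory both give $1$, and a cluster mean-field ansatz gives $0.815$ and $0.875$. A later extrapolation of the strong-coupling series is more accurate,\cite{hir} but has no error bound.

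Here we confine the transition to the proven intervals of Table~\ref{tab}. In three dimensions the interval is less than a third as wide as the earlier one, and its lower end is within $9\%$ of the QMC value. In both dimensions the upper end lies below the cluster mean-field estimate. For large $d$ the two ends agree through order $1/d$.

\begin{table}[b]
\caption{\label{tab}Bounds on, and estimates of, $A_{\rm c}/(2dt)$. The last row is the condition $A+dk>2d$ of Ref.~\onlinecite{aizenman} (with $t=1$), evaluated with the bound on $k$ from Sec.~\ref{sec:mi}. Terms of order $d^{-2}$ are omitted in the last column.}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & $d=2$ & $d=3$ & large $d$\\ \hline
Earlier lower bound\cite{aizenman} & -- & 0.32 & $\to\sqrt3/2$\\
Lower bound, this work & 0.25 & 0.635 & $1-3/(4d)$\\
QMC estimate\cite{hen} & 0.495(4) & 0.693(5) & \\
Upper bound, this work & 0.72 & 0.82 & $1-3/(4d)$\\
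Cluster mean field\cite{hen} & 0.815 & 0.875 & \\
Earlier upper bound\cite{aizenman} & 0.94 & 0.96 & $1-1/(8d)$
\end{tabular}
\end{ruledtabular}
\end{table}

Our main tool is a correlation inequality of the Lebowitz--Newman type.\cite{lebowitz,newman} It follows from two known facts. The spin-1/2 $XY$ model is a limit of dimer models, as shown by Heeney {\it et al.},\cite{heeney} who deduced a Simon--Lieb finite-cluster criterion for exponential decay. Dimer correlations, in turn, obey a switching principle.\cite{alw} We insert the inequality into the equations of motion and combine it with the infrared bound\cite{dls,kls,aizenman} and the uncertainty relation.\cite{ps} Salmhofer and Seiler\cite{ss} used a related combination of Schwinger--Dyson equations and infrared bounds for monomer-dimer systems. On the insulating side we also use equations for the ground-state amplitudes, in the manner of Kirkwood and Thomas.\cite{kt} There the inequality turns the two-body coupled-cluster approximation\cite{ccm} into a one-sided bound.

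Section~\ref{sec:model} defines the model and states the results. Section~\ref{sec:ineq} contains the correlation inequalities. We treat the superfluid in Sec.~\ref{sec:sf} and the insulator in Sec.~\ref{sec:mi}, and discuss what remains open in Sec.~\ref{sec:conc}.

\section{\label{sec:model}The model}

We consider hardcore bosons on a periodic hypercubic lattice of $N=L^d$ sites, with $d\ge2$ and $L\ge6$ even:
\begin{equation}
H=-t\sum_{\av{ij}}(a_i^\dagger a_j+a_j^\dagger a_i)-A\sum_i(-1)^{\sigma(i)}a_i^\dagger a_i .
\end{equation}
Here $A\ge0$, and $\sigma(i)$ is $0$ on even sites and $1$ on odd sites. Let $E_q$ be the lowest energy with $N/2+q$ bosons. The overall ground state $\Phi$ is unique and has $q=0$.\cite{aizenman} The density of bosons in the zero-momentum mode and the charge gap are
\begin{equation}
\rho_0=\frac1{N^2}\sum_{i,j}\av{a_i^\dagger a_j},\qquad \Delta=E_1-E_0 .
\end{equation}
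We call the system SF if $\liminf_{L\to\infty}\rho_0>0$, and MI if $\liminf_{L\to\infty}\Delta>0$. We show in Sec.~\ref{sec:ineq} that a MI is incompressible and has $\rho_0=O(1/N)$.

Let $A_-$ be the largest value such that the system is SF for all $A<A_-$. Let $A_+$ be the smallest value such that it is MI for all $A>A_+$. Every transition between the two phases lies in $[A_-,A_+]$. Our results are
\begin{align}
t\le A_-\le A_+\le 2.88\,t\qquad&(d=2),\label{main2}\\
3.81\,t\le A_-\le A_+\le 4.92\,t\qquad&(d=3),\label{main3}\\
\frac{A_\pm}{2dt}=1-\frac{3}{4d}+O(d^{-2})\qquad&(d\to\infty).\label{maind}
\end{align}
We also show that the gap closes continuously at $A_+$.

From now on $t=1$, $z=2d$, and $\alpha=A/z$. It is convenient to count defects relative to the perfect checkerboard. Put $b_i=a_i^\dagger$ on even sites, $b_i=a_i$ on odd sites, $n_i=b_i^\dagger b_i$, and $\bar n_i=1-n_i$. Up to a constant,
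\begin{equation}\label{H}
H=A\sum_i n_i-P-P^\dagger,\qquad P=\sum_{\av{ij}}b_ib_j .
\end{equation}
This Hamiltonian is invariant under all lattice symmetries. The conserved charge is $q=\sum_{\rm odd}n_i-\sum_{\rm even}n_i$. A unit translation reverses it, so $E_{-q}=E_q$. By the Perron--Frobenius theorem, each charge sector has a unique lowest state, with strictly positive amplitudes. We denote the one with $q=1$ by $\Psi$, and the state without defects by $|\vac\rangle$.

For neighboring sites $i\sim j$ we define
\begin{align}
n&=\av{n_i},\qquad m=\tfrac12-n,\qquad c=\av{b_ib_j},\nonumber\\
\zeta&=\av{(\tfrac12-n_i)(\tfrac12-n_j)},\qquad 2W=c+\alpha m .\label{defs}
\end{align}
Clearly $0\le c\le\frac12$. Also $m\ge0$, because $E_0-AN/2$ is an even concave function of $A$ with derivative $-Nm$.

\section{\label{sec:ineq}Correlation inequalities}

\subsection{The exchange inequality}

An insertion is an operator $b_i$ or $b_i^\dagger$ at an imaginary time $\tau$. Take finitely many insertions, and fix an order among those at equal times. For a subset $V$, let $\av V\ge0$ be the time-ordered ground-state expectation of its product. For any two subsets $V_1,V_2$ and any $u$ in their symmetric difference $V_1\triangle V_2$,
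\begin{equation}\label{exch}
\av{V_1}\av{V_2}\le\!\!\sum_{\substack{v\in V_1\triangle V_2\\ v\ne u}}\!\!\av{V_1\triangle\{u,v\}}\av{V_2\triangle\{u,v\}} .
\end{equation}
The same holds for the functional $\langle\vac|\cdots|\Phi\rangle/\langle\vac|\Phi\rangle$, with all times $\tau\le0$. The proof is in Appendix~\ref{app:dimer}.

Taking $V_2$ empty shows that Wick's rule is an upper bound:
\begin{equation}\label{wick}
\av V\le\sum_{v\ne u}\av{uv}\av{V\setminus\{u,v\}} .
\end{equation}
Combining this with the case $V_1=\{1,2\}$, $V_2=\{3,4\}$ gives
\begin{equation}\label{tri}
|\av{1234}-\av{12}\av{34}|\le\av{13}\av{24}+\av{14}\av{23}.
\end{equation}
Products that carry a net charge have zero expectation, so many terms drop out below. For example,
\begin{equation}\label{zeta}
m^2\le\zeta\le m^2+c^2 .
\end{equation}
The upper bound is Eq.~(\ref{wick}) for $\av{n_in_j}$. The lower bound is reflection positivity\cite{dls,fils} across the plane bisecting the bond. It applies because all matrices in Eq.~(\ref{H}) are real and each crossing bond contributes $-b_ib_j-b_i^\dagger b_j^\dagger$.

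\subsection{Gap and susceptibility}

Insert $b^\dagger$ on $q$ distinct odd sites at time $-\tau$, and $b$ on the same sites at time $\tau$. Iterating Eq.~(\ref{wick}) bounds the expectation by $q!\,e^{-2q\tau\Delta}$. By positivity of the amplitudes, it is at least a positive constant times $e^{-2\tau(E_q-E_0)}$. Hence
\begin{equation}
E_q-E_0\ge|q|\Delta ,
\end{equation}
and the density stays at $1/2$ for chemical potentials $|\mu|<\Delta$.

Let $X=\sum_i(b_i+b_i^\dagger)$, and let $R=(H-E_0)^{-1}$ on the sectors $q=\pm1$. For an operator $O$ of charge $\pm1$, define
\begin{equation}
\omega(O)=\int_{-\infty}^\infty\! d\tau\,\av{\mathcal T X(\tau)O}=\av{XRO+ORX},
\end{equation}
where $\mathcal T$ denotes time ordering. For real $O$,
\begin{equation}\label{eom}
\omega(O^\dagger)=\omega(O),\qquad \omega([H,O])=\av{[X,O]} .
\end{equation}
The susceptibility is $\chi=\omega(b_i)=\av{XRX}/N$. Inequalities with one insertion taken from $X(\tau)$ can be summed over its position and integrated over $\tau$. We do this repeatedly below.

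Let $f_i=\langle\Psi|b_i+b_i^\dagger|\Phi\rangle>0$. Apply Eq.~(\ref{tri}) to $b_l(\tau)\,b_i^\dagger b_i\,b_l^\dagger(-\tau)$, with $l$ odd, and let $\tau\to\infty$. This gives $|\langle\Psi|n_i|\Psi\rangle-n|\le f_i^2$. Since $\Psi$ has unit charge, $\sum_if_i^2\ge1$. Keep only $\Psi$ and its translate in $\av{XRX}$. As $f_i$ is constant on each sublattice,
\begin{equation}\label{chilow}
\chi\ge\frac{2}{N\Delta}\Big(\sum_if_i\Big)^2\ge\frac1\Delta\sum_if_i^2\ge\frac1\Delta .
\end{equation}

For the opposite direction, introduce
\begin{equation}
S_p=\frac1{2\sqrt N}\sum_je^{ip\cdot j}(b_j+b_j^\dagger),\quad \gamma_p=\frac1d\sum_{\nu=1}^d\cos p_\nu .
\end{equation}
Evaluating the double commutator $[S_{-p},[H,S_p]]$ gives
\begin{equation}\label{fsum}
\av{S_{-p}(H-E_0)S_p}=z(W+\zeta\gamma_p).
\end{equation}
In particular $\zeta\le W$, and $\av{X(H-E_0)X}\le(2z+A)N$. Since $\rho_0=\av{X^2}/(2N^2)$, the spectral theorem and the Schwarz inequality give
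\begin{equation}\label{chiup}
\chi\le\frac{2z+A}{\Delta^2},\qquad \rho_0\le\frac{\sqrt{(2z+A)\chi}}{2N}.
\end{equation}
The system is therefore MI exactly when $\chi$ stays bounded, and then $\rho_0=O(1/N)$.

Differentiating $\chi$ with respect to $A$ inserts $-\sum_l\int d\tau'[n_l(\tau')-n]$. Equation~(\ref{tri}) then gives $|\partial_A\chi|\le\chi^2$. Thus $\liminf_L\chi^{-1}$ is Lipschitz in $A$ with constant one, and it vanishes at $A_+$ (which is positive by Sec.~\ref{sec:sf}). By Eq.~(\ref{chiup}), for $A>A_+$,
\begin{equation}
\liminf_{L\to\infty}\Delta\le\sqrt{(2z+A)(A-A_+)} .
\end{equation}
The gap therefore closes continuously.

\subsection{Equation of motion}

Let $U=\omega(n_ib_j)\ge0$ for $i\sim j$. Since $[H,b_j]=-Ab_j+(1-2n_j)\sum_{i\sim j}b_i^\dagger$, Eq.~(\ref{eom}) gives the exact relation
\begin{equation}\label{sd1}
(A-z)\chi+2zU=2m .
\end{equation}
Dropping $U$ yields the mean-field threshold $A=z$. An upper bound on $U$ will extend the proven superfluid region, and a lower bound will extend the insulating one.

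For the upper bound, write $n_i=b_i^\dagger(b_ib_i^\dagger)b_i$ and $b_j=(b_jb_j^\dagger)b_j$. In Eq.~(\ref{exch}), let $V_2$ consist of the four operators in parentheses. Let $V_1$ consist of all seven operators together with an insertion $u$ from $X$. The result is
\begin{equation}
U\av{\bar n_i\bar n_j}\le\av{n_i\bar n_j}\,\omega(\bar n_ib_j)+c\,\omega(b_i^\dagger\bar n_j).
\end{equation}
Both values of $\omega$ on the right equal $\chi-U$, and $\av{n_i\bar n_j}=\frac14-\zeta$. Hence $U/\chi\le(\frac14-\zeta+c)/(\frac12+m+c)$. Equation~(\ref{sd1}) gives $\alpha\ge1-2U/\chi$, so that
\begin{equation}\label{D}
2\zeta\le\tfrac12\alpha+(1+\alpha)c-(1-\alpha)m .
\end{equation}

\section{\label{sec:sf}The superfluid phase}

Let $g_p=\av{S_{-p}S_p}$, so that $\rho_0=2g_0/N$ and
\begin{equation}\label{sums}
\frac1N\sum_pg_p=\frac14,\qquad\frac1N\sum_p\gamma_pg_p=\frac c2 .
\end{equation}
At zero temperature and in our units, the infrared bound of Ref.~\onlinecite{aizenman} reads $\av{S_{-p}RS_p}\le1/[4z(1-\gamma_p)]$ for $p\neq0$. With Eq.~(\ref{fsum}) and the Schwarz inequality,
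\begin{equation}\label{ir}
g_p\le\frac12\sqrt{\frac{W+\zeta\gamma_p}{1-\gamma_p}}\qquad(p\ne0).
\end{equation}
Let $S'_p$ be defined like $S_p$, with $i(b_j-b_j^\dagger)$ in place of $b_j+b_j^\dagger$. The symmetry $e^{i\pi q/2}$ shows that $\av{S'_{-p}S'_p}=g_{p+\pi}$, where $\pi$ is added to every component. Since $|\av{[S_p,S'_{-p}]}|=m$, the uncertainty relation gives
\begin{equation}\label{unc}
g_pg_{p+\pi}\ge m^2/4 .
\end{equation}

Write $\int$ for the average over the Brillouin zone, $s=\sqrt{1-\gamma^2}$, and $\gamma_+=\max(\gamma,0)$. We need the constants
\begin{equation}
I=\!\int\!\frac1s,\quad I'=\!\int\! s,\quad J=\!\int\!\frac{\gamma^2}s=I-I',\quad J_+=\!\int\!\frac{\gamma_+}s ,
\end{equation}
whose values are collected in Appendix~\ref{app:int}.

Suppose the system is not SF. Then there is a sequence of sizes along which $\rho_0\to0$ and $m,c,\zeta$ converge. In this section these letters denote the limits.

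Pair $p$ with $p+\pi$ in $\sum_p(1-\gamma_p)g_p$, and use Eqs.~(\ref{sums}) and (\ref{unc}). This gives
\begin{equation}\label{A}
c+I'm\le\tfrac12 .
\end{equation}
Next, let $f(\gamma)\ge0$ be continuous. The mode $p=0$ contributes nothing in the limit, and the bound (\ref{ir}) is integrable for $d\ge2$. The Schwarz inequality therefore gives
\begin{equation}\label{master}
\Big(\limsup\frac2N\sum_pfg_p\Big)^2\le\int\frac{f(1+\gamma)}s\int\frac{f(W+\zeta\gamma)}s .
\end{equation}
Choosing $f=1$, $f=1+\gamma$, and $f=\gamma_+$ in turn, we obtain
\begin{align}
1&\le4I^2W,\label{C}\\
(\tfrac12+c)^2&\le(I+J)(IW+J\zeta),\label{B}\\
c^2&\le(J_++\tfrac12J)(J_+W+\tfrac12J\zeta).\label{G}
\end{align}
The last choice is that of Kennedy, Lieb, and Shastry.\cite{kls}

We now show that these conditions are incompatible with Eqs.~(\ref{zeta}) and (\ref{D}) when $\alpha$ is below the claimed threshold. Both $W$ and the right side of Eq.~(\ref{D}) increase with $\alpha$ at fixed $m$ and $c$, so we may use their values at the threshold as upper bounds. All decimal coefficients are rounded so as to weaken the inequalities.

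\subsection{Two dimensions}

Let $\alpha\le\frac14$. Then $2W\le c+\frac14m$ and $2\zeta\le\frac18+\frac54c-\frac34m$. Equations~(\ref{B}) and (\ref{G}) read
\begin{equation}
(\tfrac12+c)^2\le2.71W+1.073\zeta,\quad c^2\le0.241W+0.179\zeta .
\end{equation}
Substituting the bounds on $W$ and $\zeta$ gives
\begin{align}
&c^2-1.026c+0.182+0.063m\le0,\label{2a}\\
&c^2\le0.233c+0.0112-0.037m.\label{2b}
\end{align}
Using instead $\zeta\le m^2+c^2$ in Eq.~(\ref{B}) gives
\begin{equation}\label{2c}
0.25-0.355c-0.073c^2\le0.339m+1.073m^2 .
\end{equation}
Equation~(\ref{2b}) forces $c<0.28$. Equation~(\ref{2c}) then forces $m>0.24$, after which Eq.~(\ref{2b}) forces $c<0.245$. The left side of Eq.~(\ref{2a}) now exceeds $0.005$, a contradiction. The system is therefore SF for $A\le1$.

\subsection{Three dimensions}

Let $\alpha\le0.635$. Equation~(\ref{B}) reads $(\frac12+c)^2\le1.634W+0.361\zeta$. Eliminating $W$ and $\zeta$ with Eqs.~(\ref{defs}) and (\ref{D}) gives
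\begin{equation}\label{3a}
0.453m\ge0.1926-0.1122c+c^2 .
\end{equation}
Equation~(\ref{D}) together with $\zeta\ge m^2$ gives
\begin{equation}\label{3b}
1.635c\ge2m^2+0.365m-0.3175 .
\end{equation}
Minimizing the right side of Eq.~(\ref{3a}) over $c$ yields $m>0.418$. Applying Eqs.~(\ref{3b}), (\ref{3a}), and (\ref{3b}) in this order yields $c>0.1128$, $m>0.425$, and $c>0.121$. Since $I'\ge0.902$, we find $c+I'm>0.504$, contradicting Eq.~(\ref{A}). The system is therefore SF for $A\le3.81$.

\subsection{Higher dimensions}

Let $d\ge3$ and $\alpha<I'$. Put $w=\sqrt W$ and $\beta=1-\alpha/I'\in(0,1]$. Equation~(\ref{A}) gives $2w^2\le\frac12(1-\beta)+\beta c$. Equation~(\ref{B}) and $\zeta\le W$ give
\begin{equation}\label{cw}
c\le(I+J)w-\tfrac12 .
\end{equation}
Hence $2w^2-\beta(I+J)w+\beta-\frac12\le0$.

By Eq.~(\ref{C}), $w\ge1/(2I)$. The quadratic is increasing on this range because $I(I+J)<2$. Its value at $w=1/(2I)$ is thus nonpositive, which means $\beta I'\le I-1/I$. We conclude that
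\begin{equation}\label{lowd}
\frac{A_-}{z}\ge I'+\frac1I-I=1-\frac3{2z}+O(z^{-2}).
\end{equation}

\section{\label{sec:mi}The insulating phase}

\subsection{Two and three dimensions}

Let $\Phi(S)$ be the ground-state amplitude for defects on the set $S$, normalized by $\Phi(\vac)=1$. For $i$ odd and $j$ even, put $K_{ij}=\Phi(\{i,j\})$. Let $k$ be its value on a bond, and let $\bar K=\sum_jK_{ij}=\sum_iK_{ij}$. The Schr\"odinger equation at $S=\vac$ gives $E_0=-kzN/2$. At $S=\{i,j\}$ it gives
\begin{equation}\label{pair}
(2A-E_0)K_{ij}=\delta_{i\sim j}+{\sum_e}'\,\Phi(\{i,j\}\cup e).
\end{equation}
Here $\delta_{i\sim j}$ is $1$ for neighbors and $0$ otherwise. The bonds are written $e=\{i',j'\}$ with $i'$ odd, and the prime omits the $2z-\delta_{i\sim j}$ bonds that touch $i$ or $j$.

By Eq.~(\ref{wick}), each term of the sum is at most $kK_{ij}+K_{ij'}K_{i'j}$. The first part cancels the extensive part of $E_0$. In $\sum_eK_{ij'}K_{i'j}$, the omitted bonds would contribute $2zkK_{ij}-k^2\delta_{i\sim j}$. Therefore
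\begin{equation}
(2A+4zk)K_{ij}\le(1+2k^2)\delta_{i\sim j}+\sum_eK_{ij'}K_{i'j}.
\end{equation}
Summing over $j$ and completing the square gives
\begin{equation}\label{ricc}
(A+2zk-z\bar K)^2\ge D\equiv A^2-z^2+4zAk+2z^2k^2 .
\end{equation}

The quantity in parentheses is a lower bound on the gap. To see this, take one insertion in Eq.~(\ref{wick}) to be a creation operator in the distant past. This gives $\Psi(\{i\}\cup e)\le k\Psi(\{i\})+K_{ij'}\Psi(\{i'\})$. The amplitude $\Psi(\{i\})$ is the same on all odd sites. The Schr\"odinger equation at $S=\{i\}$ therefore yields
\begin{equation*}
A-E_1\le(zN/2-z)k+z\bar K-zk,
\end{equation*}
that is, $\Delta\ge A+2zk-z\bar K$.

At fixed $L$, this lower bound is continuous in $A$ and positive for large $A$. By Eq.~(\ref{ricc}) it cannot vanish while $D>0$. Consequently,
\begin{equation}\label{gap}
\Delta\ge\sqrt D\quad\text{on }[A_0,\infty),\text{ if }D>0\text{ there.}
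\end{equation}

It remains to bound $k$ from below. We use the trial state $\psi=e^{\lambda P^\dagger}|\vac\rangle$ with $0<\lambda<1$. Its amplitude $\psi(S)$ is $\lambda^{|S|/2}$ times the number of ways to cover $S$ by disjoint bonds. Let $\tilde n$ and $\tilde c$ be the values of $n$ and $c$ in this state. The identity $n_j\psi=\lambda\sum_{i\sim j}b_i^\dagger b_j^\dagger\psi$ gives $\tilde n=z\lambda\tilde c$. The variational principle then gives $k\ge2(1-A\lambda)\tilde c$.

Let $e$ be a bond disjoint from $S$. A covering of $S\cup e$ can use $e$ itself, or the two bonds joining $e$ to the opposite side $e'$ of one of its $z-2$ plaquettes. Thus
\begin{equation}
\psi(S\cup e)\ge\lambda\psi(S)+\lambda^2\sum_{e'\subset S}\psi(S\setminus e').
\end{equation}
Multiply by $\psi(S)$, use $\psi(S)\ge\lambda\psi(S\setminus e')$ in the last term, and sum over $S$. This gives $\tilde c\ge\lambda p_2+(z-2)\lambda^3p_4$, where $p_2$ and $p_4$ are the probabilities that a bond and a plaquette are empty. A bond is full with probability at least $\lambda^2p_2$, so $p_2\ge1-2\tilde n+\lambda^2p_2$. Also $p_4\ge1-4\tilde n$. Hence
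\begin{equation}
\tilde c\ge\frac{\lambda(1-2z\lambda\tilde c)}{1-\lambda^2}+(z-2)\lambda^3(1-4z\lambda\tilde c).
\end{equation}
Choosing $\lambda=0.15$ for $d=2$ and $\lambda=0.095$ for $d=3$, we find, for $A\le z$,
\begin{equation}
k\ge\begin{cases}0.2669\,(1-0.15A),&d=2,\\ 0.1777\,(1-0.095A),&d=3.\end{cases}
\end{equation}

Since $D$ increases with $k$, these give quadratic lower bounds on $D$ that do not depend on $L$. For $d=2$ the bound exceeds $0.015$ at $A=2.88$ and increases on $[2.88,4]$. For $d=3$ it exceeds $0.026$ at $A=4.92$ and increases on $[4.92,6]$. For $A>z$ we have $D\ge A^2-z^2$. Equation~(\ref{gap}) now completes the proof of Eqs.~(\ref{main2}) and (\ref{main3}).

\subsection{Higher dimensions}

For large $z$, Eq.~(\ref{gap}) only reaches $A\simeq z-1$, whereas Eq.~(\ref{lowd}) ends at $A\simeq z-\frac32$. To close this difference we bound $U$ from below.

Apply Eq.~(\ref{eom}) to $O=n_ib_j$, with $i\sim j$. Evaluating the commutators gives
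\begin{align}
(A+1)U={}&\chi-\sum_{j'}\big[\omega(b_ib_{j'}b_j)-\omega(b_i^\dagger b_{j'}^\dagger b_j)\big]\nonumber\\
&+\sum_{i'}\big[\omega(n_ib_{i'}^\dagger)-2\omega(n_in_jb_{i'}^\dagger)\big]\nonumber\\
&-\big(c-n+2\av{n_in_j}\big).\label{sd2}
\end{align}
Here $j'\neq j$ runs over the neighbors of $i$, and $i'\ne i$ runs over the neighbors of $j$. The last parenthesis is at most $c+n\le1$.

Let $G_{jj'}=\av{b_j^\dagger b_{j'}}$, which is at most $n$. Equations~(\ref{wick}) and (\ref{tri}) give
\begin{align}
\omega(b_ib_{j'}b_j)&\le2c\chi,\nonumber\\
\omega(b_i^\dagger b_{j'}^\dagger b_j)&\ge(c-G_{jj'})\chi,\nonumber\\
\omega(n_ib_{i'}^\dagger)&\ge(n-G_{ii'})\chi .
\end{align}
For the remaining term, we expand first along $X$ and then use Eq.~(\ref{wick}) again:
\begin{align}
\frac{\omega(n_in_jb_{i'}^\dagger)}\chi&\le\av{n_in_j}+\av{b_in_jb_{i'}^\dagger}+\av{n_ib_j^\dagger b_{i'}^\dagger}\nonumber\\
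&\le(n^2+c^2)+(n^2+c^2)+2nc .
\end{align}
With $\Gamma=\sum_{j'}G_{jj'}=\sum_{i'}G_{ii'}$, we arrive at
\begin{equation}\label{Ulow}
(A+1)U\ge\big[1-(z-1)(c-n)-2\Gamma-4z(n+c)^2\big]\chi-1 .
\end{equation}

Now fix a large $d$. Consider a sequence with $L\to\infty$ and $A\in[z-\frac32,z+1]$ along which $\chi$ is bounded, and pass to a subsequence on which $A$, $\chi$, and the local expectations converge. By Eq.~(\ref{chiup}) we have $\rho_0\to0$, so Eqs.~(\ref{A})--(\ref{G}) apply to the limits. The constants implied by $O(\cdot)$ below are absolute.

Equation~(\ref{A}) gives
\begin{align}
c-n&\le(1-I')m\le\frac1{4z}+O(z^{-2}),\\
2W&\le\tfrac12+(\alpha-I')m\le\tfrac12+O(z^{-1}).
\end{align}
Equation~(\ref{cw}) then gives $c=O(z^{-1})$. Since $E_0/N=An-zc\le0$, also $n=O(z^{-1})$. Finally, $N^{-1}\sum_p\gamma_p^2g_p=(1+2\Gamma)/(4z)$, so Eq.~(\ref{master}) with $f=\gamma^2$ gives
\begin{equation}
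\Gamma\le zJ\sqrt W-\tfrac12\le O(z^{-1}).
\end{equation}

The bracket in Eq.~(\ref{Ulow}) is therefore at least $\frac34-O(z^{-1})$. Substituting in Eq.~(\ref{sd1}), and using $2m\le1$ and $2z/(A+1)\le3$, we find
\begin{equation}\label{chibound}
\big(A-z+\tfrac32-C/z\big)\chi\le4
\end{equation}
for an absolute constant $C>0$.

Put $A_1=z-\frac32+(C+1)/z$. For all sufficiently large $L$, no $A\in[A_1,z+1]$ can have $\chi=5z$. Otherwise there would be a sequence of the above kind with $\chi=5z$, whereas Eq.~(\ref{chibound}) gives $\chi\le4z$. At $A=z+1$, Eq.~(\ref{sd1}) gives $\chi\le1$. By continuity in $A$, we have $\chi<5z$ on the whole interval, and Eq.~(\ref{chilow}) gives $\Delta\ge1/(5z)$ there. Larger $A$ are covered by Eq.~(\ref{gap}). Hence $A_+\le A_1$, which together with Eq.~(\ref{lowd}) proves Eq.~(\ref{maind}).

\section{\label{sec:conc}Conclusions}

We have shown that the SF-MI transition of half-filled hardcore bosons in a period-two superlattice lies in $0.25\le A/(2dt)\le0.72$ in two dimensions and in $0.635\le A/(2dt)\le0.82$ in three. The only numerical inputs are standard lattice integrals.

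The Gutzwiller value $A_{\rm c}=2dt$ is too large by $3t/2$, up to terms of order $t/d$. The fourth-order strong-coupling series of Ref.~\onlinecite{hir} provides an independent check of this coefficient. Squaring that series, with $x=2dt/A$, gives
\begin{equation*}
\frac{\Delta^2}{A^2}=1-\frac{d-1}{d}x^2+\frac{d-1}{2d^2}x^4+O(x^6).
\end{equation*}
The displayed terms vanish at $1/x=1-3/(4d)+O(d^{-2})$. The truncation is uncontrolled at $x\simeq1$, as are the formal $1/d$ expansions developed for related magnets.\cite{coester} Equation~(\ref{maind}) shows that it gives the correct answer here.

Our intervals remain much wider than the QMC error bars, and we have not proved that $A_-=A_+$. An intermediate phase, if there were one, would have to lie inside these intervals, whose width in $A$ is $O(t/d)$ in high dimensions.

\appendix

\section{\label{app:dimer}Proof of the exchange inequality}

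We use a form of the dimer representation of Ref.~\onlinecite{heeney}. Choose time steps $\epsilon_r\ge0$ for $r=1,\dots,M$. For each site $i$ and each $r$, introduce two vertices $(i,r)^+$ and $(i,r)^-$. The edges are:
\begin{itemize}
\item $(i,r)^+$ to $(i,r)^-$, with weight $1$;
\item $(i,r)^-$ to $(i,r+1)^+$, with weight $e^{-\epsilon_rA}$;
\item $(i,r)^+$ to $(j,r)^+$ and $(i,r)^-$ to $(j,r)^-$ for $i\sim j$, with weight $\epsilon_r$.
\end{itemize}
Read a covered edge of the first kind as an empty site, and an uncovered one as an occupied site. For edges of the second kind use the opposite convention.

A vertex matched along its own site leaves the occupation unchanged. A vertex that is deleted, or matched to another site, acts as $b_i^\dagger$ if its sign is $+$ and as $b_i$ if its sign is $-$. The weighted sum over perfect matchings is thus the $|\vac\rangle$ expectation of the time-ordered product of the operators
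\begin{equation}
e^{-\epsilon_rA\sum_in_i}\,e^{\epsilon_rP}\,e^{\epsilon_rP^\dagger}.
\end{equation}
Reserve one step with $\epsilon_r=0$ for each insertion. Such a step acts as the identity, and deleting its appropriate vertex performs the insertion. Let $Z(V)$ be the matching sum with the vertices of $V$ deleted.

Superimpose a matching counted by $Z(V_1)$ and one counted by $Z(V_2)$. Vertices of $V_1\triangle V_2$ have degree one, and all others have degree zero or two. The path starting at $u$ therefore ends at another vertex $v\in V_1\triangle V_2$. Exchange the two matchings along this path.\cite{alw} The result is a pair counted by $Z(V_1\triangle\{u,v\})Z(V_2\triangle\{u,v\})$, with the same total weight. The superposition is unchanged, so the map is injective. This proves Eq.~(\ref{exch}) for $Z$.

Now take the Trotter limit. Sending the initial and final times to $\mp\infty$ projects both copies of $|\vac\rangle$ onto $\Phi$, because $\langle\vac|\Phi\rangle>0$. Dividing by $Z(\vac)^2$ gives Eq.~(\ref{exch}). Keeping the final time at zero gives the version with $\langle\vac|$ on the left.

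\section{\label{app:int}Lattice integrals}

The numbers $(I-1)/2$ and $1-I'$ are the standard zero-point spin deviation and energy constant of antiferromagnetic spin-wave theory.\cite{anderson,zheng} Their values give $I=1.39320$ and $I'=0.84205$ for $d=2$, and $I=1.1567$ and $I'=0.9028$ for $d=3$. We use only
\begin{align*}
d=2:&\quad I\le1.3933,\quad I'\ge0.842,\quad J\le0.5513,\\
d=3:&\quad I\le1.157,\quad I'\ge0.902,\quad J\le0.255 .
\end{align*}
For $d=2$, write $\gamma=\cos u\cos v$ with $u,v=(p_1\pm p_2)/2$. Integrating over $v$ gives
\begin{equation}
J_+=\frac2{\pi^2}\int_0^{\pi/2}\!{\rm artanh}(\cos u)\,du=\frac{4\mathcal G}{\pi^2}<0.3713,
\end{equation}
where $\mathcal G$ is Catalan's constant.

The variable $\gamma$ is the mean of $d$ independent, identically distributed cosines. By Jensen's inequality, the average of any convex function of $\gamma$ decreases with $d$. For $d\ge3$ this gives $I(I+J)<2$, and it bounds $\int s^{-2}$ by its finite three-dimensional value.

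We also have $\int\gamma^2=1/z$ and $\int\gamma^8=O(z^{-4})$. The functions $s^{\pm1}$ differ from $1\mp\gamma^2/2$ by at most $\gamma^4/s$. By the Schwarz inequality, $\int\gamma^4/s=O(z^{-2})$. Hence, up to errors $O(z^{-2})$,
\begin{equation}
I=1+\frac1{2z},\qquad I'=1-\frac1{2z},\qquad J=\frac1z .
\end{equation}

\end{document}
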